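\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\select}{\texttt{SELECT}}
\newcommand{\assign}{\texttt{ASSIGN}}

\title{Clustering under Constraints without Coresets:\\
Tight Parameterized Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Gadekar and Inamdar obtained efficient parameterized approximation schemes (EPASes) for constrained $(k,z)$-clustering under two hypotheses: the metric has bounded scatter dimension, and the constraints admit small coresets. We remove the second hypothesis and replace the first by the weakest one possible.

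We give a deterministic, coreset-free EPAS for every class of metrics of bounded \emph{shattering dimension}, a scale-sensitive VC dimension of balls. This strictly generalizes bounded scatter dimension. Under Gap-ETH it is also necessary: no other class that is closed under subspaces and small perturbations has an EPAS, even for unconstrained $k$-Median.

For scatter dimension $\lambda$, our scheme has FPT factor $(k/\eps)^{O(k\lambda\log(1/\eps)/\eps)}$, and we prove a Gap-ETH lower bound of $k^{\Omega(k\lambda\log(1/\eps)/\eps)}$. For $K_h$-minor-free metrics the factor is $(k/\eps)^{O(kh)}$. For shattering dimension $D$ and fixed $\eps$, a randomized variant has factor $(kD)^{O_\eps(kD)}$, against a lower bound of $k^{\Omega(kD)}$.
\end{abstract}

\section{Introduction}

In $k$-Median and $k$-Means one opens $k$ centers and pays for connecting every client to one of them. Applications often add capacities, fairness requirements or restrictions on which centers may be opened together. A client can then no longer simply use its nearest center. In general metrics, even the unconstrained problems cannot be approximated arbitrarily well in time FPT in $k$, assuming Gap-ETH~\cite{CGKLL19}. In Euclidean space they can, and so can many constrained versions~\cite{DX20,BJK18,CL19,BFS24}.

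\paragraph*{EPASes for (Constrained) Clustering.}
An EPAS computes a $(1+\eps)$-approximation in time $h(k,\eps)\cdot|\cI|^{O(1)}$, where $|\cI|$ is the input size. Abbasi et al.~\cite{Abbasi23} introduced the \emph{scatter dimension} $\lambda(\eps)$ and showed that bounding it gives EPASes for objectives based on nearest-center assignments. Bourneuf and Pilipczuk~\cite{BP25} proved that $\lambda(\eps)\le 2^{(h/\eps)^{O(h)}}$ in $K_h$-minor-free metrics.

Bhore, Gadekar and Inamdar~\cite{BGI25} extended the approach to constrained problems that have coresets of size $(k\log|\cI|/\eps)^{O(1)}$. With $\Lambda=\lambda(\Theta(\eps))$, their FPT factor is
\begin{equation}\label{eq:bgi}
\exp\Big(O\Big(\frac{k\Lambda}{\eps}\log\frac1\eps\,\log\frac{k\Lambda}{\eps}\Big)\Big).
\end{equation}
Their algorithm is deterministic only if the coreset construction is. To our knowledge this is the most general result to date. It leaves the limits of the subject undetermined.

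\begin{question}\label{ques}
For which constraints and which metrics does constrained $(k,z)$-Clustering have an EPAS, and what is the best possible running time?
\end{question}

\subsection{Problem Formulation}
A \emph{space} $(P,F,\d)$ consists of finite sets of clients $P$ and facilities $F$ and a metric $\d$ on $P\cup F$. Co-located points are allowed. An instance $\cI$ also specifies weights $w\colon P\to\mathbb{Q}_{>0}$ and an integer $k$. The integer $z\ge1$ is fixed.

A \emph{solution} is a tuple $X=(x_1,\dots,x_k)\in F^k$ together with an assignment $f\colon P\times[k]\to\mathbb{R}_{\ge0}$ such that $\sum_i f(p,i)=w(p)$ for all $p$. Its cost is
\[
\cost(X,f)=\sum_{p\in P}\sum_{i\in[k]}f(p,i)\,\d(p,x_i)^z .
\]
A constrained problem declares some solutions \emph{feasible}. We write $\opt$ for the least cost of a feasible solution, and $\opt_0\le\opt$ for the least cost of any solution.

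\subsection{Scatter Dimension vs.\ Shattering Dimension}
Scatter dimension forbids one pattern of near and far client--facility pairs, namely a long semi-ladder. The shattering dimension $\sh(\eps)$ only forbids a large set of clients on which \emph{every} pattern occurs, with a gap of $1+\eps$ between near and far (Definition~\ref{def:sh}). It is the fat-shattering dimension~\cite{KS94} of the logarithms of the distance functions. Its gapless version $\sh(0)$ is their pseudo-dimension.

Bounded scatter dimension implies bounded shattering dimension (Lemma~\ref{lem:common}). The converse fails. Take clients $p_1,\dots,p_n$ and facilities $x_1,\dots,x_n$ with $\d(p_i,x_i)=2$ and all other distances $1$. Then $\sh(0)=1$, whereas $\lambda(\eps)=n$ for all $\eps<1$.

\subsection{Our Contributions}
We call a problem \emph{admissible} if it has two of the three ingredients used in~\cite{BGI25}: an assignment algorithm, and an algorithm that selects centers from given intersections of balls. The third ingredient, a coreset, is not required.

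\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Every admissible problem has a deterministic EPAS in every class of spaces of bounded shattering dimension. Table~\ref{tab} lists the running times.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Parameter $D$}&\textbf{Log of FPT factor}&\textbf{Algorithm}&\textbf{Reference}\\\hline\hline
$\Lambda\log(1/\eps)/\eps$&$O(kD\log(k\Lambda/\eps))$&needs a coreset&\cite{BGI25}\\\hline
$\sh(0)$&$O(kD\log(k/\eps))$&deterministic&Thm.~\ref{thm:main}(a)\\
$\Lambda\log(1/\eps)/\eps$&$O(kD\log(k/\eps))$&deterministic&Thm.~\ref{thm:main}(b)\\
$\sh(c\eps/M)$&$O(kD\log^{1+1/M}(kD/\eps))$&deterministic&Thm.~\ref{thm:main}(c)\\
$\sh(c\eps)$&$O(kD\,\xi^3\log(kD/\eps))$&randomized&Thm.~\ref{thm:main}(d)\\\hline
each of the above&$\Omega(kD\log k)$&under Gap-ETH&Thm.~\ref{thm:lower}\\\hline
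\end{tabular}
\caption{Here $c>0$ depends only on $z$, $M$ is any fixed positive integer, and $\xi=\min\{1/\eps,\log\log(kD/\eps)\}$.}\label{tab}
\end{table}

For example, capacity, matroid, fault-tolerance and fairness constraints can be imposed simultaneously in $K_h$-minor-free metrics, with FPT factor $(k/\eps)^{O(kh)}$ (Corollary~\ref{cor:app}). Substituting the bound of~\cite{BP25} into~\eqref{eq:bgi} gives a factor that is doubly exponential in $1/\eps$.

One might hope to improve the dependence on $k$ to $2^{O(k)}$, or to remove the factor $\log(1/\eps)/\eps$ from the exponent. Neither is possible.

\begin{theorem}\label{thm:lower}
Assume Gap-ETH. There are absolute constants $c,\eps_0,\lambda_0,D_0>0$ such that, for every fixed $\eps\le\eps_0$, unconstrained $k$-Median has no randomized $(1+\eps)$-approximation running in time
\begin{enumerate}
\item[(a)] $k^{ck\lambda\log(1/\eps)/\eps}\,|\cI|^{O(1)}$ on spaces whose scatter dimension is at most $\lambda$ at every gap, for any fixed $\lambda\ge\lambda_0$; or
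\item[(b)] $k^{ckD}\,|\cI|^{O(1)}$ on spaces with $\sh(0)\le D$, for any fixed $D\ge D_0$.
\end{enumerate}
\end{theorem}

So the exponents in Theorem~\ref{thm:main}(a),(b) are optimal up to a constant factor when $k$ is large. The exponent in (d) is optimal up to $O(\xi^3)$.

Finally, we determine the metrics that allow an EPAS. For a class $\cM$ of spaces, let $\cM[\eta]$ consist of the spaces that embed in a member of $\cM$ with distortion at most $1+\eta$, after scaling, with clients mapped to clients and facilities to facilities.

\begin{theorem}\label{thm:dich}
Assume Gap-ETH. The following are equivalent for any class $\cM$ of spaces.
\begin{enumerate}
\item[(i)] For every $\eps>0$, the dimension $\sh(\eps)$ is bounded on $\cM$.
\item[(ii)] For every $\eps>0$ there is $\eta>0$ such that unconstrained $k$-Median on $\cM[\eta]$ has a $(1+\eps)$-approximation running in time FPT in $k$.
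\end{enumerate}
If they hold, then (ii) holds for every admissible problem, with FPT many calls to its subroutines.
\end{theorem}

\subsection{Technical Overview}
\subsubsection{Our Techniques}
A coreset has to preserve the cost of a constrained assignment problem, so it depends on the constraints. We instead keep the optimal assignment $f$ fixed and only ask when one center can replace another. This can be certified on a small unweighted set of \emph{sentinel} clients, found by a greedy hitting-set computation that never looks at the constraints. We then group the facilities by their approximate distances to the sentinels and try all $k$-tuples of groups. The dimension of the metric is used only to count the groups.

For the lower bound, we pack the literals of a formula into random \emph{bundles} of size $\Theta(\lambda\log n)$. Polynomially many bundles suffice to nearly tile any truth assignment, yet any two of them overlap in fewer than $\lambda$ elements. A facility can hold a bundle at each of $\Theta(\log(1/\eps)/\eps)$ distance scales, and scatter dimension sees only one scale at a time. The characterization follows by applying Ramsey's theorem for ordered structures inside a large shattered set.

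\subsubsection{Comparison to Earlier Work}
Request sets, and the way we bound their size by the scatter dimension, come from~\cite{Abbasi23,BGI25}. Sampling relative to a constant-factor solution, and letting its centers stand in for nearby clients, are ideas from Euclidean constrained clustering~\cite{DX20,BJK18}. Our count of groups in terms of $\sh(\eps)$ is the argument of Rudelson and Vershynin~\cite{RV06}, which refines that of Alon et al.~\cite{ABCH97}. We include it for completeness.

Badanidiyuru, Kleinberg and Lee~\cite{BKL12} gave an EPAS for Maximum Coverage under bounded VC dimension. Small coresets are known for cardinality and related constraints~\cite{HLLW25,PSSW26}, including under bounded pseudo-dimension~\cite{PSS26}. For the constraints they cover, one can obtain a randomized analogue of Theorem~\ref{thm:main}(a) by combining them with the Sauer--Shelah lemma. That route says nothing about other constraints or about optimality.

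The closest lower bound we know is due to Karthik and Minzer~\cite{KM26}. Under a weaker hypothesis than ours, they exclude FPT factors $2^{(k/\eps)^{1-\beta}}$ for continuous Euclidean $k$-Means and $k$-Median. This does not resolve logarithmic factors or the dependence on the dimension.

\section{Preliminaries}
Hidden constants depend only on $z$, and on $M$ where it is fixed. In running times, logarithms and dimensions are taken to be at least $1$. The space is given explicitly. As in the running-time analysis of~\cite{BGI25}, the ratio between the largest and the smallest positive distance is assumed to be $|\cI|^{O(1)}$.

\subsection{Scatter Dimension and Shattering Dimension}
\begin{definition}[\cite{Abbasi23}]
An \emph{$\eps$-scatter of radius $r>0$} is a sequence $(x_1,p_1),\dots,(x_m,p_m)$ in $F\times P$ with $\d(p_i,x_i)>(1+\eps)r$ for all $i$, and $\d(p_i,x_j)\le r$ for all $i<j$. The \emph{scatter dimension} $\lambda(\eps)$ is the largest length of an $\eps$-scatter of any radius.
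\end{definition}

\begin{definition}\label{def:sh}
Let $\eps\ge0$. Clients $p_1,\dots,p_m$ are \emph{$\eps$-shattered} with radii $r_1,\dots,r_m>0$ if, for every $J\subseteq[m]$, some $x\in F$ satisfies
\[
\d(p_j,x)\le r_j\quad(j\in J),\qquad \d(p_j,x)>(1+\eps)r_j\quad(j\notin J).
\]
We call $x$ \emph{near} to the former clients and \emph{far} from the latter. The \emph{shattering dimension} $\sh(\eps)$ is the largest such $m$.
\end{definition}

\begin{lemma}\label{lem:common}
Let $0<\eps\le1$. Among any $m$ clients that are $\eps$-shattered, $\Omega(m\eps/\log(2/\eps))$ are $(\eps/2)$-shattered with a common radius. Hence $\sh(\eps)=O(\lambda(\eps/2)\log(2/\eps)/\eps)$.
\end{lemma}
\begin{proof}
Let $r_1$ be the smallest radius and let $j\ne1$. There are two facilities near to $p_1$, one near to $p_j$ and one far from it. Thus $\eps r_j<2r_1$, and $O(\log(2/\eps)/\eps)$ intervals of the form $[r/(1+\eps/3),r]$ contain all radii. The clients in the most popular interval are $(\eps/2)$-shattered with radius $r$, because $(1+\eps)/(1+\eps/3)\ge1+\eps/2$. For these clients, choosing $x_i$ for $J=\{1,\dots,i-1\}$ gives a scatter.
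\end{proof}

\subsection{Gap-ETH}
We use the randomized form of Gap-ETH~\cite{Din16,MR17}, with bounded occurrences obtained by the usual expander replacement. It asserts that there are constants $b\in\mathbb{N}$ and $\delta_0,c_1\in(0,1)$ with the following property. Consider 3-CNF formulas on $n$ variables, each occurring in at most $b-1$ clauses. No randomized $O(2^{c_1n})$-time algorithm distinguishes satisfiable formulas from those in which every assignment violates at least $\delta_0n$ clauses.

\section{Framework}
\subsection{Formal Setup of the Framework}
A \emph{request} is a pair $(p,r)\in P\times\mathbb{R}_{\ge0}$. A facility $x$ satisfies it if $\d(p,x)\le r$. A tuple $X$ satisfies request sets $(Q_1,\dots,Q_k)$ if each $x_i$ satisfies all requests in $Q_i$. A problem is \emph{admissible} if it has the following two subroutines.
\begin{description}
\item[Assignment.] Given $X$, \assign\ returns a feasible solution $(X,f)$ whose cost is within a factor $1+\eps$ of the best one with centers $X$, or reports that none exists.
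\item[Selection.] Given $(Q_1,\dots,Q_k)$, \select\ returns a list of tuples that satisfy these request sets. For every feasible $(O,f)$ such that $O$ satisfies them, the list contains a tuple $X$ with $(X,f)$ feasible.
\end{description}
The second condition is the compatibility property as it is used in~\cite{BGI25}. Allowing \select\ to exceed the radii by a factor $1+\eps$, as is done there, changes only constants below.

\subsection{Algorithm}
\begin{theorem}\label{thm:main}
There is $c=c(z)>0$ such that the following holds for every admissible problem and every $\eps\in(0,1/2]$. A feasible solution of cost at most $(1+\eps)\opt$ can be computed using $N|\cI|^{O(1)}$ time and calls to \select, plus one call to \assign\ per listed tuple, in each of these cases:
\begin{enumerate}
\item[(a)] deterministically, with $N=(k/\eps)^{O(kD)}$ and $D=\sh(0)$;
\item[(b)] deterministically, with $N=(k/\eps)^{O(kD)}$ and $D=\lambda(c\eps)\log(1/\eps)/\eps$;
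\item[(c)] deterministically, with $N=\exp(O(kD\log^{1+1/M}(kD/\eps)))$ and $D=\sh(c\eps/M)$, for any fixed integer $M\ge1$;
\item[(d)] with probability at least $2/3$, with $N=(kD/\eps)^{O(kD\xi^3)}$, where a bound $D\ge\sh(c\eps)$ is given and $\xi=\min\{1/\eps,\log\log(kD/\eps)\}$.
\end{enumerate}
\end{theorem}

We prove approximation ratios $1+O(\eps)$ for small $\eps$. The theorem then follows by rescaling $\eps$.

\paragraph*{Anchors.}
Moving each center to its nearest client increases the unconstrained cost by a factor of at most $2^z$. So a deterministic constant-factor approximation for the unconstrained problem on $P$~\cite{MP03,GT08} gives a set $A\subseteq P$ of at most $k$ \emph{anchors} with
\[
\cost(A):=\sum_p w(p)\d(p,A)^z\le\beta\,\opt_0,\qquad\beta=O(1).
\]
If $\cost(A)>0$, define the probability distribution $\nu(p)=w(p)\d(p,A)^z/\cost(A)$.

\paragraph*{Domination.}
Fix a parameter $\theta\in[\eps,4]$. We say that $x$ \emph{dominates} $o$ on $Y\subseteq P$ if $\d(y,x)\le(1+\theta)\d(y,o)$ for all $y\in Y$. A \emph{$\theta$-partition} of $F$ on $Y$ is a partition in which any two facilities of the same part dominate each other on $Y$. For a part $T$, put
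\[
Q_T=\{(y,\max_{x\in T}\d(y,x)):y\in Y\}.
\]
Every member of $T$ satisfies $Q_T$, and every facility satisfying $Q_T$ dominates every member of $T$. Finally, define
\[
W(x,o)=\{p\in P:\d(p,x)>(1+2\theta)\d(p,o)\},\qquad\delta=\frac{\eps^{z+1}}{54^z\beta k}.
\]

\begin{algorithm}[ht]
\caption{Approximation scheme for admissible problems}\label{alg}
\begin{algorithmic}[1]
\State $Y\gets A$
\While{$\cost(A)>0$ and some set $W(x,o)$ of $\nu$-measure at least $\delta$ is disjoint from $Y$}
\State add to $Y$ a client that lies in the largest number of such sets
\EndWhile
\State $\cT\gets$ a $\theta$-partition of $F$ on $Y$, from Lemma~\ref{lem:part}
\For{every $(T_1,\dots,T_k)\in\cT^k$}
\State run \assign\ on each tuple listed by $\select(Q_{T_1},\dots,Q_{T_k})$
\EndFor
\State \Return the cheapest feasible solution found
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
\subsubsection{Running time}
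There are at most $|F|^2$ sets $W(x,o)$. By averaging over $\nu$, each iteration of the while loop hits at least a $\delta$ fraction of the remaining ones. Hence the final set $Y$ of \emph{sentinels} has size
\begin{equation}\label{eq:Y}
n:=|Y|\le k+1+2\delta^{-1}\ln|F|\le(k/\eps)^{O(1)}\ln|\cI|.
\end{equation}
Write $\Phi(v)=\sum_{i\le v}\binom{\lceil Cn/\eps\rceil}{i}$, for a sufficiently large absolute constant $C$.

\begin{lemma}\label{lem:part}
In each of the following cases, a $\theta$-partition of $F$ on $Y$ with $O(n\log|\cI|)\cdot N_0$ parts can be computed in time polynomial in $|\cI|$ and $1/\eps$:
\begin{enumerate}
\item[(o)] $\theta=4$ and $N_0=1$;
\item[(a)] $\theta=\eps$ and $N_0=\Phi(\sh(0))$;
\item[(b)] $\theta=(1+\eps)^2-1$ and $N_0=\Phi(v)$, where $v=O(\lambda(\eps)\log(1/\eps)/\eps)$;
\item[(c)] $\theta=(1+\eps)^{4M+1}-1$ and $N_0=\Phi(\sh(\eps))^{1/\alpha}$, where $M\ge1$ is any integer and $\alpha=(\log_2 4n)^{-1/M}$.
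\end{enumerate}
\end{lemma}
\begin{proof}
Group the facilities into \emph{cells} according to their nearest sentinel and the interval $[\rho,2\rho)$ containing their distance to it, where $\rho$ is a power of two. Facilities at distance zero from a sentinel form cells of their own, which need no further splitting. There are $O(n\log|\cI|)$ cells. For $x,x'$ in any other cell and $y\in Y$,
\begin{equation}\label{eq:cell}
\d(x,x')<4\rho\qquad\text{and}\qquad\d(y,x')\ge\rho.
\end{equation}
So $\d(y,x)\le5\d(y,x')$, which proves (o).

Now fix such a cell, and define \emph{labels} $\ell_x(y)=\lceil\log_{1+\eps}\d(y,x)\rceil$. For each $y$, the labels occurring in the cell lie in an interval of $O(1/\eps)$ integers. Let $\Omega$ be the set of pairs $(y,j)$ with $j$ in that interval, so that $|\Omega|\le Cn/\eps$. If the labels of two facilities differ by at most $t$ at every sentinel, then their distances to each sentinel differ by a factor of at most $(1+\eps)^{t+1}$. We split the cell so as to achieve $t=0$, $t=1$ and $t=4M$, respectively.

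\medskip\noindent\emph{Case (a).}
Group the facilities by label vector. This vector is determined by the set $\{(y,j)\in\Omega:\ell_x(y)\le j\}$. A subset of $\Omega$ shattered by these sets involves distinct clients, and they are $0$-shattered with radii $(1+\eps)^j$. The Sauer--Shelah lemma gives the bound.

\medskip\noindent\emph{Case (b).}
For each $o$ in the cell, start with $S=\emptyset$. As long as there are $x$ in the cell and $y\in Y$ with
\[
\ell_x\le\ell_o\text{ on }S\qquad\text{and}\qquad\ell_x(y)\ge\ell_o(y)+2,
\]
add $y$ to $S$. The \emph{signature} of $o$ is the final set $\{(y,\ell_o(y)):y\in S\}\subseteq\Omega$. If $o$ and $o'$ have the same signature, the stopping rule gives $\ell_{o'}\le\ell_o+1$ everywhere, and symmetrically. So we may group by signature, and it remains to bound $|S|$.

When $y$ is added with $j=\ell_o(y)$, we have $\d(y,x)>(1+\eps)^{j+1}\ge(1+\eps)\d(y,o)$. By~\eqref{eq:cell}, this forces $\rho\le\d(y,o)<4\rho/\eps$. Thus $j$ takes $O(\log(1/\eps)/\eps)$ values. For a fixed $j$, the pairs $(x,y)$ form an $\eps$-scatter of radius $(1+\eps)^j$, so there are at most $\lambda(\eps)$ of them.

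\medskip\noindent\emph{Case (c).}
Greedily choose a maximal subset $G$ of the cell whose label vectors are pairwise more than $2M$ apart in $\ell_\infty$. Attach every facility of the cell to a member of $G$ within distance $2M$. The resulting parts have diameter at most $4M$, so it remains to bound $|G|$.

Say that $V\subseteq G$ \emph{shatters} $S\subseteq\Omega$ if, for every $S'\subseteq S$, some $x\in V$ has $\ell_x(y)\le j$ for all $(y,j)\in S'$ and $\ell_x(y)\ge j+2$ for all $(y,j)\in S\setminus S'$. Such a set $S$ involves distinct clients, which are $\eps$-shattered. So $G$ shatters at most $\Phi(\sh(\eps))$ sets. We finish by showing, by induction on $|V|$, that every nonempty $V\subseteq G$ shatters at least $|V|^\alpha$ sets.

A singleton shatters the empty set. Let $|V|\ge2$, and let $m(y)$ be an integer median of the labels of $V$ at $y$. At most one member of $V$ is within $M$ of $m$ in every coordinate. Hence, at some $y$, at least a $1/(4n)$ fraction of $V$ deviates from $m(y)$ by more than $M$ in the same direction. Assume that it is downwards, the other case being symmetric.

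Let $t_i$ be the fraction of $V$ with $\ell_x(y)<m(y)-i$. Then $t_0\le1/2$ and $t_M\ge1/(4n)$. Some $i<M$ has $t_{i+1}^\alpha\ge t_i$, since otherwise $t_M<2^{-\alpha^{-M}}=1/(4n)$. Put $j=m(y)-i-2$ and
\[
V_0=\{x\in V:\ell_x(y)\le j\},\qquad V_1=\{x\in V:\ell_x(y)\ge j+2\}.
\]
Both sets are nonempty, and $|V_0|^\alpha+|V_1|^\alpha=(t_{i+1}^\alpha+(1-t_i)^\alpha)|V|^\alpha\ge|V|^\alpha$.

Any set shattered by $V_0$ or $V_1$ is shattered by $V$. A set $S$ shattered by both contains no pair with client $y$. It therefore yields a further set $S\cup\{(y,j)\}$, which is shattered by $V$ but by neither $V_0$ nor $V_1$. So the count for $V$ is at least the sum of the counts for $V_0$ and $V_1$.
\end{proof}

We now bound $|\cT|^k$. Put $\sigma=\ln|\cI|$. By~\eqref{eq:Y}, for $v\ge1$,
\[
\Phi(v)\le\big((k/\eps)^{O(1)}(1+\sigma/v)\big)^v,\qquad
(1+\sigma/v)^{kv}\le k^{kv}\Big(1+\frac{\sigma}{kv}\Big)^{kv}\le k^{kv}|\cI|.
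\]
The second inequality with $v=1$ also gives $O(n\log|\cI|)^k\le(k/\eps)^{O(k)}|\cI|^2$. So in cases (a) and (b) we have $|\cT|^k\le(k/\eps)^{O(kD)}|\cI|^{O(1)}$.

In case (c), put $u=\max\{kD/\eps,\ln|\cI|,16\}$. Then $\ln|\cT|^k=O(kD\log^{1+1/M}u)$. We use the following dichotomy here and again in Section~\ref{sec:rand}:
\begin{equation}\label{eq:u}
\text{either}\quad u\le16(kD/\eps)^2,\qquad\text{or}\quad u=\ln|\cI|\ \text{ and }\ kD\le\sqrt u .
\end{equation}
In the first case we obtain the claimed exponent. In the second, $kD\log^{O(1)}u=O(\ln|\cI|)$, so $|\cT|^k$ is polynomial.

\subsubsection{Correctness}
\begin{lemma}\label{lem:sent}
If $x$ dominates $o$ on $Y$, then $\sum_{p\in W(x,o)}w(p)\d(p,x)^z\le\frac\eps k\opt_0$.
\end{lemma}
\begin{proof}
Let $p\in W(x,o)$, let $a\in A\subseteq Y$ be its nearest anchor, and put $s=\d(p,a)$. Domination at $a$ gives
\[
(1+2\theta)\d(p,o)<\d(p,x)\le s+(1+\theta)\d(a,o)\le(2+\theta)s+(1+\theta)\d(p,o).
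\]
Since $\theta\le4$, it follows that $\d(p,o)<6s/\theta$. Hence $\d(p,x)\le6s+30s/\theta\le54s/\eps$. It also follows that $s>0$, so $W(x,o)$ is empty if $\cost(A)=0$.

Otherwise, domination implies that $W(x,o)$ is disjoint from $Y$. As the while loop has stopped, $\nu(W(x,o))<\delta$. The sum is therefore at most $(54/\eps)^z\,\delta\,\cost(A)\le\frac\eps k\opt_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)--(c)]
Run Algorithm~\ref{alg} with the corresponding case of Lemma~\ref{lem:part}. We have $\theta=O(\eps)$, or $\theta=O(M\eps)$ in case (c). Let $(O,f)$ be optimal, and consider the iteration with $o_i\in T_i$ for all $i$. Then \select\ lists a tuple $X$ such that $(X,f)$ is feasible and each $x_i$ dominates $o_i$ on $Y$. Since $f(p,i)\le w(p)$, Lemma~\ref{lem:sent} gives
\[
\cost(X,f)\le(1+2\theta)^z\cost(O,f)+k\cdot\frac\eps k\opt_0\le(1+O(\theta))\opt .
\]
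\assign\ loses one further factor of $1+\eps$. The running time was bounded above.
\end{proof}

\subsection{A Randomized Refinement}\label{sec:rand}
To prove part (d), we take a coarser partition and recover the lost accuracy by sampling.

Let $H$ be a class of $[0,1]$-valued functions. Define $\mathrm{fat}(t)$ as the largest number of points $q_j$, with levels $b_j$, on which $H$ realizes every pattern of the alternatives $h(q_j)\le b_j$ and $h(q_j)\ge b_j+t$. Mendelson and Vershynin~\cite[Theorem~1]{MV03} proved that there are absolute constants $c_0\le1\le K_0$ with the following property. For every probability measure and every $\tau\in(0,1)$, the class $H$ has an $L_2$-cover of radius $\tau$ and size at most $(2/\tau)^{K_0\mathrm{fat}(c_0\tau)}$.

Suppose that $\mathrm{fat}(c_0\tau)\le D$. Put $N_1=(2/\tau)^{K_0D}$ and $m=\lceil2\tau^{-2}\ln(2N_1)\rceil$. By symmetrization and Massart's lemma, $m$ independent samples $s_1,\dots,s_m$ from any distribution satisfy
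\begin{equation}\label{eq:uc}
\E\sup_{h\in H}\Big|\E h-\frac1m\sum_jh(s_j)\Big|\le2\Big(\tau+\sqrt{2\ln(2N_1)/m}\Big)\le4\tau .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $D\ge\sh(c_0\eps)$, let $u$ be as in~\eqref{eq:u}, and put $M=\lceil\log_2\log_2u\rceil$. If $M\eps\le1/5$, use case (c) of Lemma~\ref{lem:part}. Then $\theta\le\min\{2,10M\eps\}$, and $1/\alpha=O(1)$ because $n\le u^{O(1)}$. Otherwise use case (o). Either way, $\cT$ has $u^{O(D)}$ parts, and $\tau:=\eps/\theta<1$ satisfies $1/\tau=O(\min\{1/\eps,M\})$. Let $m$ be as above.

Let $\nu'$ be the average of $\nu$ and the uniform distribution on $A$. If $\cost(A)=0$, let it be the uniform distribution on $A$. A \emph{trial} builds each $Q_i$ independently, as follows.
\begin{enumerate}
\item Choose $T\in\cT$ uniformly, and draw $s_1,\dots,s_m$ independently from $\nu'$.
\item Choose each $r_j$ uniformly from the $u^{O(1)}$ values obtained by rounding a distance up to a power of $1+\eps$, with zero rounded to zero.
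\item Set $Q_i=Q_T\cup\{(s_j,r_j):j\in[m]\}$.
\end{enumerate}
The trial then calls \select\ and \assign.

Let $(O,f)$ be optimal. Fix $i$, and write $o=o_i$ and $C(x)=\sum_pf(p,i)\d(p,x)^z$. We claim that, with probability $u^{-O(m)}$, the facility $o$ satisfies $Q_i$ and every $x$ satisfying $Q_i$ has
\begin{equation}\label{eq:good}
C(x)\le(1+O(\eps))\,C(o)+O(\eps/k)\,\opt .
\end{equation}
Whatever the sampled clients are, with probability $u^{-O(m)}$ we have $o\in T$ and each $r_j$ equals the rounded value of $\d(s_j,o)$. Assume this. Then $o$ satisfies $Q_i$, and every $x$ satisfying $Q_i$ dominates $o$ on $Y$. If $C(o)\le\frac\eps k\opt$, then~\eqref{eq:good} follows from Lemma~\ref{lem:sent}. So suppose that $C(o)>\frac\eps k\opt$.

\medskip\noindent\emph{The cluster can be sampled.}
Let $\mu(p)=f(p,i)\d(p,o)^z/C(o)$. Let $\pi(p)$ be the nearest anchor of $p$ if $\d(p,A)<\eps\d(p,o)$, and let $\pi(p)=p$ otherwise. Let $\mu'$ be the image of $\mu$ under $\pi$. Every point in its support has positive distance from $o$. For $q\in A$ we have $\mu'(q)\le1\le2k\nu'(q)$. For $q\notin A$ in the support,
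\[
\mu'(q)\le\frac{w(q)\d(q,A)^z}{\eps^zC(o)}\le\frac{\beta k}{\eps^{z+1}}\nu(q).
\]
Thus $\mu'\le K\nu'$ with $K=(k/\eps)^{O(1)}$.

\medskip\noindent\emph{A small sample suffices.}
On the support of $\mu'$, let $h_x(q)$ be $\theta^{-1}\ln(\d(q,x)/\d(q,o))$, truncated to $[0,1]$. Suppose that these functions realize all patterns on points $q_j$ with levels $b_j$ and gap $t$. Then the $q_j$ are $\theta t$-shattered with radii $e^{\theta b_j}\d(q_j,o)$. Hence $\mathrm{fat}(c_0\tau)\le\sh(c_0\eps)\le D$.

By~\eqref{eq:uc} and Markov's inequality, a sample from $\mu'$ estimates every $\E_{\mu'}h_x$ to within $8\tau$ with probability at least $1/2$. A sample from $\nu'$ therefore does so with probability at least $K^{-m}/2$. Assume that it does. Every $x$ satisfying $Q_i$ has $h_x(s_j)\le\tau$ for all $j$, and so $\E_{\mu'}h_x\le9\tau$.

\medskip\noindent\emph{The cost.}
Let $p\notin W(x,o)$ have $\mu(p)>0$, and put $h=h_x(\pi(p))$. If $h=1$, then $\d(p,x)\le(1+2\theta h)\d(p,o)$. If $h<1$, then $\d(p,\pi(p))\le\eps\d(p,o)$ gives
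\[
\d(p,x)\le\big(\eps+(1+\eps)e^{\theta h}\big)\d(p,o).
\]
In both cases $\d(p,x)^z\le(1+O(\eps+\theta h))\d(p,o)^z$. Clients outside $W(x,o)$ with $\mu(p)=0$ contribute nothing to $C(x)$. Now sum over $p$, use $\theta\,\E_{\mu'}h_x\le9\eps$, and apply Lemma~\ref{lem:sent} to $W(x,o)$. This proves~\eqref{eq:good}.

\medskip
With probability $u^{-O(km)}$ the claimed event holds for all $i$, and then the trial returns a solution of cost $(1+O(\eps))\opt$. So $u^{O(km)}$ trials suffice. Since $m=O(D\min\{1/\eps,M\}^3)$, the dichotomy~\eqref{eq:u} gives the stated bound.
\end{proof}

\section{Applications of the Framework}
\subsection{Combining Constraints}
\begin{lemma}\label{lem:select}
Suppose that $(X,f)$ is feasible exactly when the following hold:
\begin{itemize}
\item the centers are distinct and independent in a given matroid;
\item $\sum_pf(p,i)\le\mathrm{cap}(x_i)$ for all $i$, for given capacities;
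\item $f\in\mathcal A$, where $\mathcal A$ is an arbitrary set that does not depend on $X$.
\end{itemize}
Then \select\ can be implemented deterministically in time $k^k|\cI|^{O(1)}$.
\end{lemma}
\begin{proof}
Truncate the matroid to rank $k$. Let $B_i$ be a basis of the facilities satisfying $Q_i$, chosen greedily by decreasing capacity. Output $B_1\times\dots\times B_k$.

Suppose that $(O,f)$ is feasible, $O$ satisfies the requests, and $o_i\notin B_i$. Then $o_i$ is spanned by the elements of $B_i$ of capacity at least $\mathrm{cap}(o_i)$. It is not spanned by the other $k-1$ centers, so one of those elements is not spanned by them either. Replacing $o_i$ by that element preserves feasibility. Do this for each $i$ in turn.
\end{proof}

If $\mathcal A$ is given by linear inequalities, then \assign\ is a linear program. This covers, in any combination, lower bounds on cluster sizes, client-dependent fault tolerance $f(p,i)\le w(p)/\ell_p$, and $(\alpha,\beta)$-fairness for any number of overlapping groups. For integral fair assignments with $\Gamma$ types of clients and no other constraints, one can instead use the $(k\Gamma)^{O(k\Gamma)}|\cI|^{O(1)}$-time assignment algorithm of~\cite{BFS24}.

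\subsection{Minor-Free Metrics and Normed Spaces}
Both bounds in the next lemma follow from standard arguments. The first proof is the one for the VC dimension of balls~\cite{CEV07,BT15}.

\begin{lemma}\label{lem:examples}
Shortest-path metrics of edge-weighted $K_h$-minor-free graphs have $\sh(0)\le h-1$. Finite subsets of $\ell_2$ or $\ell_1$, in any dimension, have $\sh(\eps)=O(1/\eps^2)$ for $\eps\le1$.
\end{lemma}
\begin{proof}
Suppose that $p_1,\dots,p_h$ are $0$-shattered in a graph. Put each vertex $v$ in the region $i$ that minimizes $\d(v,p_i)-r_i$, breaking ties by index. Region $i$ contains the facility for $J=\{i\}$. With each of its vertices it contains the shortest paths from that vertex to $p_i$. So it is connected and contains $p_i$.

Let $x$ be the facility for $J=\{i,j\}$. If $v$ lies on a shortest path from $x$ to $p_i$ and $l\notin J$, then
\[
\d(v,p_i)-r_i\le-\d(x,v)<\d(v,p_l)-r_l .
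\]
The same holds for $p_j$. So the walk from $p_i$ through $x$ to $p_j$ stays in regions $i$ and $j$, and these regions are adjacent. Contracting the regions gives a $K_h$ minor.

Next, let $p_0,\dots,p_m\in\ell_2$ be $\eps$-shattered, with $r_0$ the smallest radius and $p_0=0$. Then $\|p_j\|\le2r_j$. For uniform random signs $\sigma_1,\dots,\sigma_m$, choose $x_\sigma$ near to $p_0$, far from $p_j$ if $\sigma_j=1$, and near to $p_j$ otherwise. Then
\begin{align*}
m\eps&\le\E\sum_j\sigma_j\Big(\frac{\|p_j-x_\sigma\|^2}{r_j^2}-1-\eps\Big)\\
&\le r_0^2\,\E\Big|\sum_j\frac{\sigma_j}{r_j^2}\Big|+2r_0\,\E\Big\|\sum_j\frac{\sigma_jp_j}{r_j^2}\Big\|\le5\sqrt m .
\end{align*}
The case of $\ell_1$ follows, because the square root of an $\ell_1$ metric embeds isometrically in $\ell_2$.
\end{proof}

\begin{corollary}\label{cor:app}
For the constraints of Lemma~\ref{lem:select}, with $\mathcal A$ given by linear inequalities, there is a deterministic EPAS. Its FPT factor is $(k/\eps)^{O(kh)}$ in $K_h$-minor-free metrics, and $\exp(O(k\eps^{-2}\log^2(k/\eps)))$ in finite subsets of $\ell_1$ and $\ell_2$.
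\end{corollary}

\section{Lower Bounds}
\subsection{The Running Time: Proof of Theorem~\ref{thm:lower}}
Take a Gap-ETH formula with $n$ variables. Let $U$ consist of its variables and clauses, so that $|U|\le bn$. A literal \emph{covers} its variable and the clauses containing it. Each literal covers at most $b$ elements, and each element is covered by at most three literals. The $n$ true literals of a satisfying assignment cover all of $U$. Put $\kappa=\delta_0/(2b)$.

\begin{lemma}\label{lem:no}
In a no-instance, any set of at most $(1+\kappa)n$ literals leaves at least $\kappa n$ elements uncovered.
\end{lemma}
\begin{proof}
We may assume that fewer than $\kappa n$ variables are uncovered. Then at most $2\kappa n$ variables have both literals in the set. Take an assignment that makes a chosen literal true for every covered variable. It violates at least $\delta_0n=2b\kappa n$ clauses. Such a clause can only be covered by one of the at most $2\kappa n$ chosen false literals, and these cover at most $2(b-1)\kappa n$ clauses.
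\end{proof}

\paragraph*{Parameters.}
Fix $\lambda\ge\lambda_0:=28b+2$, a small $\eps$, and a rational $\gamma\in[5b\eps/\kappa,6b\eps/\kappa]$. Let $n\to\infty$, and set
\begin{gather*}
\eta=\frac\kappa{6b},\qquad L=\Big\lfloor\frac{\ln(1/\gamma)}{\ln(1+\gamma)}\Big\rfloor,\qquad T=\Big\lfloor\frac{\eta L}{6b^2}\Big\rfloor,\\
t=\Big\lfloor\frac{\lambda-2}{28b}\Big\rfloor,\qquad s=\Big\lfloor\frac{t\ln n}{\ln(2/\eta)}\Big\rfloor,\qquad k=\Big\lfloor\frac{(1+\eta)n}{sT}\Big\rfloor+1 .
\end{gather*}
Choose $\eps_0$ so that $\gamma\le1$ and $T\ge1$ for all $\eps\le\eps_0$. Then $T=\Theta(\log(1/\eps)/\eps)$ and $s=\Theta(\lambda\log n)$. Hence, with an absolute hidden constant,
\begin{equation}\label{eq:n}
k\lambda\,\frac{\log(1/\eps)}\eps\,\log k=O(n).
\end{equation}

\paragraph*{Bundles.}
Split $U$ into $L$ \emph{levels} of at most $2bn/L$ elements each. The \emph{support} of a literal is the set of levels in which it covers an element. Literals with the same support form a \emph{class}, and there are at most $L^b$ classes. A class is \emph{large} if it has at least $\sqrt n$ literals. From each large class, draw $3n^{t+1}$ independent uniform $s$-element subsets, called \emph{bundles}. A bundle inherits the support of its class.

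\begin{lemma}\label{lem:bundles}
With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item[(i)] Every subset of density at least $\eta$ in a large class contains a bundle.
\item[(ii)] Any two bundles cover at most $\lambda-3$ common elements.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), a random bundle lies in a given such subset with probability at least $(\eta/2)^s\ge n^{-t}$. So the failure probability is at most $L^b2^{2n}e^{-3n}$.

For (ii), fix a bundle. At most $3bs$ literals cover one of its elements. Another bundle contains $28t$ of these literals with probability at most $(3bs^2/\sqrt n)^{28t}\le n^{-7t}$. There are at most $n^{5t}$ pairs of bundles. So with probability $1-o(1)$, any two bundles share fewer than $28bt\le\lambda-2$ elements.
\end{proof}

\paragraph*{The instance.}
The clients are the elements of $U$. There is a facility for every set of at most $T$ bundles with pairwise disjoint supports, and it covers whatever its bundles cover. The instance has size $n^{O(tT)}$, which is polynomial in $n$.

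Put $R_g=(1+\gamma)^{g-1}$. A client $p$ in level $g$ has weight $1/R_g$, and
\[
\d(p,x)=\begin{cases}R_g&\text{if $x$ covers $p$,}\\R_{g+1}&\text{otherwise.}\end{cases}
\]
Distinct facilities are at distance $2$. Distinct clients in levels $g$ and $g'$ are at distance $R_g+R_{g'}$. The triangle inequality holds because $R_g\ge1$ and $R_{g+1}-R_g\le\gamma R_L\le1$. A set of centers that leaves $v$ clients uncovered has $k$-Median cost $|U|+\gamma v$.

\paragraph*{The dimension.}
At most one bundle of a facility meets any given level. By Lemma~\ref{lem:bundles}(ii), two facilities that cover $\lambda-2$ common clients of a level therefore agree on that entire level.

Consider a scatter of length $m\ge2$ and radius $r$, with any gap. Each of $p_1,\dots,p_{m-1}$ has one facility within distance $r$ and another beyond it. So these clients, which are distinct, all lie in the level $g$ with $R_g\le r<R_{g+1}$. The facilities $x_{m-1}$ and $x_m$ both cover $p_1,\dots,p_{m-2}$, but they disagree on $p_{m-1}$. Hence $m\le\lambda$. For the same reason, a $0$-shattered set has at most $\lambda$ clients in each level. Thus $\sh(0)\le\lambda L$.

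\paragraph*{Soundness.}
Any $k$ facilities contain at most $kTs\le(1+\kappa)n$ literals. By Lemma~\ref{lem:no}, a no-instance has optimum at least $|U|+\gamma\kappa n$.

\paragraph*{Completeness.}
Start from the true literals of a satisfying assignment, and remove bundles contained in them for as long as possible. This yields at most $n/s$ disjoint bundles. By Lemma~\ref{lem:bundles}(i), at most $2\eta n+L^b\sqrt n\le3\eta n$ true literals remain. So the removed bundles leave at most $3b\eta n=\kappa n/2$ elements uncovered.

Insert these bundles one at a time into $k$ initially empty facilities. At any moment at most $n/(sT)$ facilities already hold $T$ bundles. A level belongs to the support of at most $6bn/L$ literals, and hence of at most $6bn/(Ls)$ of our bundles. So at most $6b^2n/(Ls)\le\eta n/(sT)$ facilities hold a bundle whose support meets that of the next one. Since $k>(1+\eta)n/(sT)$, some facility is always available. The optimum is therefore at most $|U|+\gamma\kappa n/2$.

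\paragraph*{Conclusion.}
The ratio between the two bounds is at least $1+\gamma\kappa/(4b)>1+\eps$. By~\eqref{eq:n}, an algorithm as in part (a) distinguishes the two cases in time $2^{O(cn)}n^{O(1)}$. For small enough $c$, this contradicts Gap-ETH. For part (b), use the construction with $\eps=\eps_0$, so that $L$ is an absolute constant, and take $\lambda=\lfloor D/L\rfloor$. \qed

\subsection{The Metric Hypothesis: Proof of Theorem~\ref{thm:dich}}
Suppose that (i) holds. If $\eta\le\eps'/3$ and $\eps'\le1$, then a set that is $\eps'$-shattered in a member of $\cM[\eta]$ maps to an $(\eps'/2)$-shattered set in a member of $\cM$. So Theorem~\ref{thm:main}(c) gives (ii), for every admissible problem.

For the converse we use two known results.
\begin{description}
\item[Coverage~\cite{CGKLL19,Man20}.] Under Gap-ETH, no algorithm running in time FPT in $k$ distinguishes set systems in which $k$ sets cover all elements from those in which any $k$ sets cover at most $2/3$ of them.
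\item[Ramsey~\cite{NR77}.] Let $A$ and $B$ be finite linearly ordered relational structures, and let $q\in\mathbb N$. There is such a structure $C$ in which every $q$-coloring of the induced copies of $A$ is constant inside some induced copy of $B$.
\end{description}
Suppose that (i) fails. By Lemma~\ref{lem:common}, there is $\sigma\in(0,1/2]$ such that members of $\cM$, after scaling, contain arbitrarily large sets that are $\sigma$-shattered with common radius $1$. Fix any $\eta\in(0,1/2]$.

\paragraph*{Step 1: realizing a bipartite graph.}
Let $G$ be a bipartite graph with sides $U$ and $V$. Take a shattered set consisting of clients for $U$, one client $p_0$, and many spare clients. For each $v\in V$, take $|U|+1$ candidate facilities that are near to $p_0$ and to the neighbors of $v$, and far from the rest of $U$. Use the spare clients to give all candidates different patterns.

Different candidates are more than $\sigma$ apart. So each client is at distance less than $\sigma/2$ from at most one of them. For each $v$, keep a candidate at distance at least $\sigma/2$ from all of $U$. Two shattered clients are at distance between $\sigma$ and $2$, and every kept facility is within distance $1$ of $p_0$. So all distances in the resulting copy of $U\cup V$ lie in $[\sigma/2,3]$. Edges have length at most $1$, and non-edges between $U$ and $V$ have length more than $1+\sigma$.

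Round all distances up to multiples of a fixed positive rational number that is at most $\eta\sigma/2$. This preserves the triangle inequality and gives a member of $\cM[\eta]$. Its distances come from a finite set that does not depend on $G$.

\paragraph*{Step 2: making the distances uniform.}
Let $H$ be any bipartite graph. View it as an ordered structure with a predicate for the sides, with $U$ ordered before $V$. It has four types of pairs: two clients, two facilities, an edge and a non-edge. Apply the Ramsey theorem once for each type, and let $G$ be the bipartite graph between the two sides of the resulting structure. Color each pair by its rounded distance from Step~1. We obtain an induced copy of $H$ in which the distance of a pair depends only on its type.

There are finitely many quadruples of rounded distances, and a single one works for all $H$. Otherwise, take for each quadruple a graph on which it fails. Every quadruple would then fail on the disjoint union of these graphs, because $\cM[\eta]$ is closed under subspaces. In this quadruple, the edge length $a$ and the non-edge length $a'$ satisfy $a\le1+\sigma/4$ and $a'>1+\sigma$. Hence $a'\ge(1+\sigma/2)a$.

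\paragraph*{Step 3: the reduction.}
Given a set system on $U$, let $H$ be its incidence graph, and equip it with these four fixed rational distances and unit weights. This takes polynomial time and produces a member of $\cM[\eta]$. The $k$-Median optimum is $a|U|$ in the first coverage case, and at least $(1+\sigma/6)a|U|$ in the second. As $\sigma$ does not depend on $\eta$, statement (ii) fails for $\eps=\sigma/7$. \qed

\subsection{Additional Remarks}
\paragraph*{Algorithmic scatter dimension.}
Abbasi et al.\ also defined an algorithmic scatter dimension, which counts only scatters whose centers are produced by one chosen ball-intersection algorithm. The authors of~\cite{BGI25} explain why their method does not extend to this notion under center constraints. Assuming Gap-ETH, no method does.

Take a hard coverage instance with unlimited capacities. Give non-incident client--facility pairs distance $2$, and all other pairs distance $1$. Add a facility of capacity $0$ at distance $1$ from everything. The algorithm that reports failure if some radius is below $1$, and otherwise returns the new facility, produces scatters of length at most two. Yet Capacitated $k$-Median on these instances has no FPT approximation with ratio below $4/3$.

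\paragraph*{What remains open.}
We have not obtained the factor $(k/\eps)^{O(kD)}$ for $D=\sh(c\eps)$ in full generality. Theorem~\ref{thm:main}(d) misses it by a factor $\xi^3$ in the exponent, and has $\log(kD/\eps)$ in place of $\log(k/\eps)$. The full bound would follow, deterministically, if the extra power of the logarithm could be removed from the $\ell_\infty$ covering estimate of~\cite{RV06}. We know of no such improvement; see~\cite{AHMW26} for a recent comparison of covering bounds. Our results also do not address outliers, or implicitly given infinite facility sets.

\end{document}
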